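\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\Rightarrow}
\newcommand{\lra}{\Leftrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\astmax}{\ast\operatorname{-Max}}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Clifford regularity and the finite character]{Clifford regularity, localization\\ and the finite character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a star operation $\ast$ spectral and of finite type, we prove that a domain is Clifford $\ast$-regular if and only if it has $\ast$-finite character and its localizations at $\ast$-maximal ideals are Clifford regular. We also characterize the local Clifford regular domains, and deduce that Clifford regularity passes to all overrings. For an arbitrary star operation of finite type, we show that $\ast$-stable domains have $\ast$-finite character. In contrast, we construct a two-dimensional integrally closed Clifford $t$-regular domain without $t$-finite character.
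\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be an integral domain, different from its quotient field $K$, and let $R'$ be its integral closure. By an \emph{ideal} we mean a nonzero fractional ideal; ideals contained in $R$ are called \emph{integral}.

The domain $R$ is \emph{Clifford regular} if its ideal class semigroup is a union of groups, that is, if $I=I^2(I:I^2)$ for every ideal $I$. It is (\emph{finitely}) \emph{stable} if every (finitely generated) ideal $I$ is invertible in $(I:I)$. Clifford regularity lies between stability and finite stability \cite[Propositions 2.2 and 2.3]{B3}.

Olberding proved that the stable domains are the locally stable domains of finite character \cite[Theorem 3.3]{O2}, and he characterized them among finitely stable domains by conditions on the prime ideals \cite[Theorem 2.3]{O1}. For Clifford regularity, Bazzoni settled the integrally closed and the Noetherian cases \cite{B3} and later showed that the finite character is always necessary \cite[Theorem 4.7]{B4}. Local one-dimensional domains were studied by Zanardo \cite{Z}.

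These notions were carried over to star operations by Kabbaj and Mimouni \cite{KM2,KM4}, Halter-Koch \cite{HK}, and Gabelli and Picozza \cite{GP,GP1,GP2}. More recently, Isobe has identified the Clifford $v$-regular Noetherian domains satisfying $(S_2)$ \cite{Is}. The main theorem of Gabelli and Picozza in \cite{GP1} says that a Clifford $\ast$-regular domain has $\ast$-finite character, provided that $\ast$ is spectral and of finite type. They left open whether, conversely, a $\ast$-locally Clifford regular domain of $\ast$-finite character is Clifford $\ast$-regular; the problem is recorded again in \cite[Section 3]{GP3}. They proved this when $R$ is integrally closed and when each $\ast$-prime lies in a single $\ast$-maximal ideal. Under the latter hypothesis they also treated the $t$-operation \cite[Proposition 5.4, Theorem 5.6 and Corollary 5.8]{GP1}.

Here we solve this problem affirmatively, complete the solution to a characterization of Clifford regular domains parallel to Olberding's, and determine what can go wrong with the finite character when $\ast$ is not spectral.

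Section 1 collects the notation and the facts on star operations that we need.

In Section 2, we show that, for every star operation of finite type, $\ast$-regularity and $\ast$-stability can be checked locally in a domain of $\ast$-finite character (Theorem \ref{glue}).

In Section 3, we prove that in a Clifford $\ast$-regular domain the $\ast$-finite character can fail only because of certain $\ast$-idempotent $\ast$-maximal ideals (Theorem \ref{FC}). These do not exist if $\ast$ is spectral or $R$ is finitely $\ast$-stable. This gives a local-global criterion for $\ast$-regularity (Theorem \ref{LG}) and extends Olberding's criterion for stability to all star operations of finite type (Corollary \ref{stable}). We then construct a Clifford $t$-regular domain without $t$-finite character (Theorem \ref{example}).

Section 4 contains the characterization of local Clifford regular domains (Theorem \ref{local}).

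In Section 5, we combine these results into our main theorem (Theorem \ref{main}). For the identity operation it says that \emph{$R$ is Clifford regular if and only if it is finitely stable, has finite character, and every element of $R'/R$ is annihilated by a product of maximal ideals}.

In Section 6, we deduce that every overring of a Clifford regular domain is Clifford regular (Theorem \ref{over}).

\section{Preliminaries and notation}

A \emph{submodule} is always a nonzero $R$-submodule of $K$. For submodules $A,B$ we write $(A:B):=\{z\in K : zB\sub A\}$ and $(A:_RB):=(A:B)\cap R$. Local rings need not be Noetherian.

In the whole paper $\ast$ is a star operation \emph{of finite type} on $R$; for the basic theory we refer to \cite[Section 1]{GP1}. We extend $\ast$ to all submodules by letting $A^\ast$ be the union of the $F^\ast$, where $F\sub A$ is a finitely generated ideal. One has $(AB)^\ast=(A^\ast B)^\ast$, and $(A^\ast:B)=(A^\ast:B^\ast)$ is $\ast$-closed whenever it is nonzero. If $D=D^\ast$ is an overring of $R$, then $\ast$ restricts to a star operation of finite type on $D$, denoted by $\dot\ast$.

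Every proper integral $\ast$-ideal lies in a $\ast$-maximal ideal, and these are prime. We write $\astmax(R)$ for the set of $\ast$-maximal ideals. The domain has \emph{$\ast$-finite character} if each nonzero element lies in only finitely many of them. The operation $\tilde\ast$ is given by $A^{\tilde\ast}:=\bigcap_{M\in\astmax(R)}AR_M$, and $\ast$ is \emph{spectral} precisely when $\ast=\tilde\ast$. The identity $d$ and $w:=\tilde t$ are spectral. The $t$-operation, determined by $F^t=F^v=(R:(R:F))$ for $F$ finitely generated, in general is not.

Integral ideals $G,H$ are \emph{$\ast$-comaximal} if $(G+H)^\ast=R$. A product of ideals $\ast$-comaximal with $H$ is again $\ast$-comaximal with $H$. If $G,H$ are $\ast$-comaximal and $y(G+H)\sub A^\ast$, then $y\in A^\ast$.

The following facts are standard.

\begin{lemma}\label{basic}
Let $A$ be a submodule and let $M\in\astmax(R)$.
\begin{enumerate}
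\item $(AR_M)^\ast=A^\ast R_M$.
\item $A^\ast=\bigcap_{N\in\astmax(R)}A^\ast R_N$.
\item Suppose that $R$ has $\ast$-finite character. Let $A_N$, for $N\in\astmax(R)$, be submodules with $A_N=R_N$ for all but finitely many $N$. Then $(\bigcap_NA_N)R_M=\bigcap_NA_NR_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $AR_M$ is the directed union of the $s^{-1}A$, $s\in R\sm M$, and $\ast$ is of finite type.

(2) If $y\notin A^\ast$, the proper $\ast$-ideal $(A^\ast:_Ry)$ lies in some $N\in\astmax(R)$, and then $y\notin A^\ast R_N$.

(3) An element $z$ of the right-hand side lies in $R_N=A_N$ for all but finitely many $N$. Hence a single $s\in R\sm M$ multiplies $z$ into every $A_N$. The other inclusion is clear.
\end{proof}

In particular $\dot\ast$ is defined on each $R_M$. If $\ast=\tilde\ast$, every $R_M$-submodule of $K$ is $\ast$-closed, so $\dot\ast$ is the identity on $R_M$.

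A submodule $A$ is \emph{$\ast$-regular} if $A^\ast=(A^2X)^\ast$ for some submodule $X$; one can then take $X=(A^\ast:A^2)$. It is \emph{$\ast$-stable} if $1\in(A(A^\ast:A^2))^\ast$. For an ideal this means that $A^\ast$ is $\dot\ast$-invertible in $(A^\ast:A^\ast)$. A $\ast$-stable submodule is $\ast$-regular. Note that neither condition refers to the ring of which $A$ is regarded as an ideal. The domain $R$ is \emph{Clifford $\ast$-regular} if all its ideals are $\ast$-regular, and (\emph{finitely}) \emph{$\ast$-stable} if all its (finitely generated) ideals are $\ast$-stable. An ideal $I$ is \emph{$\ast$-idempotent} if $I^\ast=(I^2)^\ast$. For $\ast=d$ the prefix is omitted.

\section{Localization}

The difficulty in globalizing regularity is that $(I:I^2)$ need not commute with localization. The results of \cite{GP1} for $h$-local and weakly Matlis domains, and those of \cite{GP2} for Mori domains, rest on hypotheses which make it commute. We avoid the difficulty by replacing $(I:I^2)$ with the inverse of $I$ in the sense of semigroup theory. The next lemma is classical \cite{CP}.

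\begin{lemma}\label{inverse}
Let $a,x$ be elements of a commutative semigroup with $a=a^2x$. Then $b:=ax^2$ is the only element such that $a^2b=a$ and $ab^2=b$.
\end{lemma}

\begin{proof}
The two equalities follow at once from $a=a^2x$. If $c$ also satisfies them, then $b=ab^2=a^2cb^2=abc$, and symmetrically $c=abc$.
\end{proof}

We call $b$ the \emph{inverse} of $a$. By uniqueness, homomorphisms preserve inverses.

\begin{theorem}\label{glue}
Let $I$ be an ideal of $R$. If $I$ is $\ast$-regular (respectively, $\ast$-stable), so is $IR_M$ for every $M\in\astmax(R)$. The converse holds if $R$ has $\ast$-finite character.
\end{theorem}

\begin{proof}
We may assume that $I=I^\ast\sub R$. The first assertion follows from Lemma \ref{basic}(1) and the inclusion $(I:I^2)\sub(IR_M:I^2)$.

For the converse, consider the semigroup of all $\ast$-closed submodules, with product $(A,B)\mapsto(AB)^\ast$. By Lemma \ref{basic}(1), each map $A\mapsto AR_M$ is an endomorphism of it. For $N\in\astmax(R)$ put $X_N:=(IR_N:I^2)$. Since $IR_N$ is $\ast$-regular, it has the inverse $Z_N:=(IX_N^2)^\ast$. This is an $R_N$-module, and it equals $R_N$ when $I\nsubseteq N$, hence for all but finitely many $N$.

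For $M,N\in\astmax(R)$, both $Z_NR_M$ and $Z_MR_N$ are inverses of $IR_MR_N$. So they are equal. Setting $Z:=\bigcap_NZ_N$ and using Lemma \ref{basic}(3), we get
\[
ZR_M=\bigcap_NZ_NR_M=\bigcap_NZ_MR_N=Z_M .
\]
Thus $Z\neq(0)$ and $(I^2Z)^\ast R_M=(I^2Z_M)^\ast=IR_M$ for every $M$. By Lemma \ref{basic}(2), $(I^2Z)^\ast=I$, so $I$ is $\ast$-regular.

If every $IR_M$ is $\ast$-stable, then $1\in((IX_M)^2)^\ast=(IZ_M)^\ast=(IZ)^\ast R_M$ for every $M$. Hence $1\in(IZ)^\ast$. As $Z\sub(I:I^2)$, the ideal $I$ is $\ast$-stable.
\end{proof}

Valuation domains are Clifford regular by a theorem of Bazzoni and Salce \cite{BS}. So Theorem \ref{glue} contains Bazzoni's result that Pr\"ufer domains of finite character are Clifford regular \cite[Theorem 4.5]{B3}, which we use in Sections 4 and 6.

\section{The $\ast$-finite character}

The device of adding up fractional ideals attached to an infinite comaximal family comes from the work on Bazzoni's conjecture \cite{HM,HK,FPT} and is also used in \cite{B4,GP1}. The choice of summands made below requires neither spectrality nor finite generation.

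\begin{prop}\label{family}
Let $R$ be Clifford $\ast$-regular, and let $\{I_\alpha\}$ be a family of pairwise $\ast$-comaximal integral $\ast$-ideals containing a common element $x\neq0$. Then all but finitely many $I_\alpha$ are $\ast$-idempotent.
\end{prop}

\begin{proof}
We may assume that the family is infinite. Put $A_\alpha:=(I_\alpha:I_\alpha^2)\supseteq R$ and $A:=\sum_\alpha A_\alpha$. Since $I_\alpha^2A_\alpha\sub R$, we have $x^2A\sub R$, so $A$ is an ideal. For a finite nonempty set $\Phi$ of indices, put $A_\Phi:=\sum_{\beta\in\Phi}A_\beta$ and $G_\Phi:=\prod_{\beta\in\Phi}I_\beta^2$. Then $G_\Phi A_\Phi\sub R$.

Let $X:=(A^\ast:A^2)$. By regularity $1\in A^\ast=(A^2X)^\ast$. As $\ast$ is of finite type, $1\in(A_\Phi^2X)^\ast$ for some $\Phi$. Multiplying by $G_\Phi^2$ gives $G_\Phi^2\sub X^\ast=X$, that is,
\[
G_\Phi^2A^2\sub A^\ast .
\]

Fix $\alpha\notin\Phi$ and write $I:=I_\alpha$. From $I=(I^2A_\alpha)^\ast$ we obtain $I=(I^3A_\alpha^2)^\ast$. Therefore $G_\Phi^2I\sub(I^3A)^\ast$. Let $y\in G_\Phi^2I$. There is a finite nonempty set $\Psi$, not containing $\alpha$, such that $y\in(I^3A_\alpha+I^3A_\Psi)^\ast$. Since $I^3A_\alpha\sub I^2$ and $G_\Psi A_\Psi\sub R$, we have $yG_\Psi\sub(I^2)^\ast$. Also $yI\sub I^2$, and $G_\Psi$ is $\ast$-comaximal with $I$. Hence $y\in(I^2)^\ast$.

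We have shown that $I(G_\Phi^2+I)\sub(I^2)^\ast$. Since $G_\Phi^2$ and $I$ are $\ast$-comaximal, $I=(I^2)^\ast$.
\end{proof}

The next lemma is a variant of \cite[Proposition 1.6]{FPT} and \cite[Corollary 4]{DZ}.

\begin{lemma}\label{separate}
Every infinite set $\Sigma\sub\astmax(R)$ contains a sequence $M_1,M_2,\dots$ for which there are pairwise $\ast$-comaximal finitely generated ideals $F_n\sub M_n$.
\end{lemma}

\begin{proof}
Since $\ast$ is of finite type, a $\ast$-maximal ideal not containing an integral ideal $H$ contains a finitely generated ideal $\ast$-comaximal with $H$.

Suppose that $F_1,\dots,F_{n-1}$ have been chosen so that the set $\Sigma_n$ of members of $\Sigma$ containing none of them is infinite. Take $M\neq M'$ in $\Sigma_n$. By the observation above, there are $\ast$-comaximal finitely generated ideals $F\sub M$ and $F'\sub M'$, each $\ast$-comaximal with $F_1,\dots,F_{n-1}$. No member of $\Sigma_n$ contains both $F$ and $F'$. So, up to exchanging their roles, infinitely many members of $\Sigma_n$ do not contain $F$. Put $M_n:=M$ and $F_n:=F$.
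\end{proof}

We call $M\in\astmax(R)$ \emph{exceptional} if it contains a finitely generated ideal $F$ such that every $\ast$-ideal between $F$ and $M$ is $\ast$-idempotent. In particular, both $F$ and $M$ are then $\ast$-idempotent.

\begin{theorem}\label{FC}
In a Clifford $\ast$-regular domain, a nonzero element lies in only finitely many $\ast$-maximal ideals that are not exceptional.
\end{theorem}

\begin{proof}
Suppose that $x\neq0$ lies in infinitely many of them, and choose $F_n\sub M_n$ among these as in Lemma \ref{separate}. For each $n$ there is a $\ast$-ideal $I_n$ which is not $\ast$-idempotent and satisfies $F_n+xR\sub I_n\sub M_n$. The family $\{I_n\}$ contradicts Proposition \ref{family}.
\end{proof}

In case (a) below, the implication (i) $\ra$ (ii) is due to Gabelli and Picozza \cite[Corollary 2.13 and Theorem 5.2]{GP1}, and (ii) $\ra$ (i) answers their question.

\begin{theorem}\label{LG}
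Assume that $R$ has no exceptional $\ast$-maximal ideal. This holds in each of the following cases:
\begin{itemize}
\item[(a)] $\ast=\tilde\ast$;
\item[(b)] $R$ is finitely $\ast$-stable;
\item[(c)] no $\ast$-maximal ideal is $\ast$-idempotent.
\end{itemize}
Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ is Clifford $\ast$-regular;
\item[(ii)] $R$ has $\ast$-finite character and $R_M$ is Clifford $\dot\ast$-regular for all $M\in\astmax(R)$.
\end{itemize}
The implication {\rm(ii) $\ra$ (i)} holds without the assumption.
\end{theorem}

\begin{proof}
Every ideal of $R_M$ is extended from $R$, so the equivalence and the last assertion follow from Theorems \ref{glue} and \ref{FC}.

Case (c) is clear. For the other two, let $F\sub M\in\astmax(R)$ be finitely generated and $\ast$-idempotent. In case (a) we get $FR_M=F^2R_M$, against Nakayama's Lemma. In case (b) we have $(F^\ast:F^2)=(F^\ast:F)$, so $1\in(F(F^\ast:F))^\ast=F^\ast\sub M$, which is absurd.
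\end{proof}

For $\ast=d$ the next result is \cite[Theorem 3.3]{O2}, and for $\ast=\tilde\ast$ it is \cite[Theorem 1.9]{GP}.

\begin{cor}\label{stable}
For every star operation $\ast$ of finite type, $R$ is $\ast$-stable if and only if it has $\ast$-finite character and $R_M$ is $\dot\ast$-stable for all $M\in\astmax(R)$. In particular, every $t$-stable domain has $t$-finite character.
\end{cor}

\begin{proof}
A $\ast$-stable domain is Clifford $\ast$-regular and finitely $\ast$-stable, so it has $\ast$-finite character by Theorem \ref{LG}. The rest is Theorem \ref{glue}.
\end{proof}

\begin{remark}
For $\ast=t$, the local operation in these statements is the restriction $\dot t$. It satisfies $\dot t\leq t_M$, where $t_M$ is the $t$-operation of $R_M$. We do not decide whether the $t$-finite character together with the local $t_M$-regularity implies $t$-regularity.
\end{remark}

A Clifford $t$-regular domain of $t$-dimension one has $t$-finite character \cite[Corollary 5.8]{GP1}. We now show that this fails in dimension two, so the assumption in Theorem \ref{LG} cannot be removed. The construction is modelled on the pullbacks of Kabbaj and Mimouni \cite[Example 2.4]{KM4}, with one closed point replaced by a Cantor set of closed points.

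\begin{theorem}\label{example}
There is a two-dimensional integrally closed Clifford $t$-regular domain which does not have $t$-finite character.
\end{theorem}

\begin{proof}
We first construct a factorial domain $T$. Let $x,y,a_i,b_i$ ($i\geq1$) be indeterminates. For $n\geq0$ put $L_n:=\QQ(a_1,b_1,\dots,a_n,b_n)$, $A_n:=L_n[x,y]_{(x,y)}$ and
\[
T_n:=A_n[z_1,\dots,z_n]/(z_i^2-1-a_ix-b_iy\,:\,1\leq i\leq n).
\]
The ring $T_n$ is finite and \'etale over $A_n$, hence semilocal and regular, and $(x,y)T_n$ has height two. Writing $a,b,z$ for $a_{n+1},b_{n+1},z_{n+1}$, the ring $T_{n+1}$ is faithfully flat over $T_n$ and is a ring of fractions of $T_n[a,b,z]/(z^2-1-ax-by)$.

Suppose that $T_n$ is a domain, and let $p$ be zero or a prime element of $T_n$. Then $x,y$ do not both vanish in $T_n/(p)$. So $1+ax+by$ has degree one and is not a square in $\kappa(a,b)$, where $\kappa$ is the quotient field of $T_n/(p)$. It follows that $T_{n+1}/(p)$ is a domain. By induction, each $T_n$ is a semilocal regular domain, hence factorial, and its prime elements stay prime in $T_{n+1}$. Thus $T:=\bigcup T_n$ is factorial, and $x,y$ are nonassociated prime elements of $T$.

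Put $L:=\bigcup L_n$ and $Q:=(x,y)T$. Since $T$ is integral over $L[x,y]_{(x,y)}$, it has dimension two and all its maximal ideals contain $Q$. The ring $T/Q=L[z_1,z_2,\dots]/(z_i^2-1: i\geq1)$ is the ring of locally constant functions from the compact space $\Omega:=\{1,-1\}^{\mathbb N}$ to $L$. Write $f(\omega)$ for the value at $\omega$ of the class of $f\in T$, and define
\[
R:=\{f\in T: f(\omega)\in\QQ\text{ for all }\omega\in\Omega\}.
\]
Then $Q\sub R$, and $R$ is integrally closed because $\QQ$ is algebraically closed in $L$. The primes of $R$ containing $Q$ are the maximal ideals $M_\omega:=\{f\in R:f(\omega)=0\}$. The other primes have the same localizations as the primes of $T$ not containing $Q$, so they have height at most one. As $(0)\subsetneq xT\subsetneq M_\omega$, we get $\dim R=2$.

Next we compute the $t$-operation. Call an $R$-submodule $I\sub T$ \emph{primitive} if no prime element of $T$ divides all its elements. Every ideal of $R$ is a scalar multiple of a primitive one, and every primitive ideal contains a finitely generated primitive one. Note that all powers of $Q$ are primitive. Let $I(\omega):=\{f(\omega):f\in I\}$, a $\QQ$-subspace of $L$. If $I$ is primitive, then $(R:I)\sub(T:I)=T$, whence
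\[
(R:I)=\{g\in T: g(\omega)\in I(\omega)^\circ\text{ for all }\omega\},
\]
where $U^\circ:=\{\lambda\in L:\lambda U\sub\QQ\}$. This ideal contains $Q$, so it is primitive. Observe that $\ol U:=U^{\circ\circ}$ equals $U$ if $\dim_\QQ U\leq1$ and equals $L$ otherwise.

If $F$ is primitive and finitely generated, $F(\omega)$ is locally constant in $\omega$. Using functions that are constant on a small clopen set and zero elsewhere, we see that $(R:F)(\omega)=F(\omega)^\circ$. Applying the formula above to $(R:F)$, we obtain
\begin{equation}\label{tcl}
I^t=\{g\in T: g(\omega)\in\ol{I(\omega)}\text{ for all }\omega\}
\end{equation}
for $I=F$. The same formula holds for every primitive $I$. Indeed, if $g$ belongs to the right-hand side, each point of $\Omega$ has a neighborhood on which $g(\omega)\in\ol{F(\omega)}$ for one finitely generated primitive $F\sub I$. By compactness, a finite sum of such ideals works on all of $\Omega$.

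By \eqref{tcl}, the $M_\omega$ are $t$-ideals. They are pairwise distinct and all contain $x$, so $R$ does not have $t$-finite character.

Finally, let $I$ be a primitive $t$-ideal and put $X:=(I:I^2)$. By \eqref{tcl}, $Q\sub I$, and so $Q\sub X$. Thus $Q^3\sub I^2X\sub I$. It follows that $I^2X$ is primitive and $Q\sub(I^2X)^t$. Given $f\in I$, choose $g\in T$ with $g(\omega)=f(\omega)^{-1}$ where $f(\omega)\neq0$, and $g(\omega)=0$ elsewhere. At each $\omega$ we have $g(\omega)=0$, or $I(\omega)=\QQ f(\omega)$, or $\ol{I(\omega)}=L$. In all three cases $g(\omega)I(\omega)^2\sub\ol{I(\omega)}$. Hence $g\in X$ by \eqref{tcl}, and $f\in f^2g+Q\sub(I^2X)^t$. So $I=(I^2X)^t$, and $R$ is Clifford $t$-regular.
\end{proof}

\section{The local case}

For $\ast=\tilde\ast$, Theorem \ref{LG} reduces the study of $\ast$-regularity to that of local Clifford regular domains. These are finitely stable \cite[Proposition 2.3]{B3}, so the following result of Rush and Olberding applies.

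\begin{theorem}[{\cite[Proposition 2.1]{Rush}, \cite[Corollary 5.11]{O6}}]\label{RO}
A local domain $R$ is finitely stable if and only if $R'$ is a Pr\"ufer domain with at most two maximal ideals and every $R$-module between $R$ and $R'$ is a ring.
\end{theorem}

In this section $R$ is local, with maximal ideal $M$ and residue field $k$. We put $S:=R'$ and denote by $J$ the Jacobson radical of $S$. If $R$ is finitely stable, then
\begin{equation}\label{quad}
uv\in R+Ru+Rv\qquad\text{for all }u,v\in S.
\end{equation}
Moreover every overring of $R$ has at most two maximal ideals, since its integral closure is an overring of $S$.

Parts (2) and (3) of the next lemma are close to Handelman's description of the algebras over a field that satisfy \eqref{quad} \cite{Ha}; see also \cite{O6}. We include the proofs.

\begin{lemma}\label{fs}
Let $R$ be finitely stable.
\begin{enumerate}
\item If $A$ is a submodule and $AS$ is finitely generated over $S$, then $A=aB$ for some $a\in A$ and some ring $B$ with $R\sub B\sub S$.
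\item $(J\cap B)^2\sub MB$ for every ring $B$ with $R\sub B\sub S$.
\item If $S$ has two maximal ideals $N_1,N_2$, then $MS=J$, and $S=R+Re$ for every $e\in N_1\sm N_2$.
\item If $P$ is a prime ideal and $R_P$ is not a valuation domain, then $R_P$ is a fractional ideal of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a finitely generated $F\sub A$ with $FS=AS$. Then $F$ is invertible in the semilocal ring $(F:F)\sub S$, so $F=a(F:F)$ with $a\in F$. Hence $R\sub a^{-1}A\sub S$, and $a^{-1}A$ is a ring.

(2) Let $u,v$ be the images in $B/MB$ of two elements of $J\cap B$. They are nilpotent and of degree at most two over $k$, so $u^2=v^2=0$. Write $uv=\alpha+\beta u+\gamma v$ with $\alpha,\beta,\gamma\in k$. Then $\alpha$ is nilpotent, hence zero. Multiplying by $v$ and by $u$ gives $\beta uv=\gamma uv=0$. If $\beta$ or $\gamma$ is nonzero, this yields $uv=0$; otherwise $uv=0$ directly.

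(3) Let $y\in S$. The ring $B:=R+Re+Ry$ has exactly two maximal ideals, so $B/MB=B_1\times B_2$ with $B_1,B_2$ local $k$-algebras. Suppose that $b\in B_2\sm k$. Each of $(0,b)$ and $(1,b)$ is a root of a monic quadratic polynomial over $k$, which must be the minimal polynomial of $b$. This polynomial then vanishes at $0$ and $1$, so $b$ is a nontrivial idempotent of $B_2$, a contradiction. Hence $B_2=k$, and likewise $B_1=k$. The images of $1$ and $e$ span $k\times k$, so $B=R+Re$ by Nakayama's Lemma. As $y$ was arbitrary, $S=R+Re$ and $S/MS=k\times k$.

(4) Fix a nonzero $p\in P$ and a prime $Q$ of $S$ lying over $P$. Let $s\in R\sm P$. By (1), $pS+sS=cS$ for some $c\in pR+sR$, and $c\notin P$ because $s\notin Q$. Thus $p/c\in Q$ and $f:=s/c\in S\cap R_P$. These two elements generate the unit ideal of $S$, so $f$ lies in no maximal ideal containing $Q$.

If $f$ were not a unit of $S$, part (3) would give $S=R+Rf\sub R_P$. Then $R_P$, being a local overring of a Pr\"ufer domain, would be a valuation domain. So $f$ is a unit and $p/s\in S$. By \eqref{quad}, $(p/s)^2\in R+R(p/s)$, whence $p^2/s\in R$. Therefore $p^2R_P\sub R$.
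\end{proof}

\begin{lemma}\label{tri}
If $R$ is finitely stable, then $J$ is principal in $S$, or $J=J^2$, or $J=M$.
\end{lemma}

\begin{proof}
Each maximal ideal of the semilocal Pr\"ufer domain $S$ is principal or idempotent. So we may assume that $S$ has two maximal ideals, $N_1$ idempotent and $N_2$ principal. Write $S=R+Re$ as in Lemma \ref{fs}(3), and let $C:=(R:S)=(R:_Re)\sub M$.

If $r,r'\in R$ and $r+r'e\in C$, then $r'e\in R$, so $r'\in C$ and $r\in C$. Thus $S/C$ is free over $R/C$. Consequently $W_i:=(S/C)_{N_i}$ is faithfully flat over $R/C$ for $i=1,2$. Since $MS=J$, the maximal ideal of $W_i$ is $\mathfrak mW_i$, where $\mathfrak m:=M/C$.

As $\mathfrak mW_1$ is idempotent, so is $\mathfrak m$. Then $\mathfrak mW_2$ is idempotent and principal, hence zero, and $\mathfrak m=0$. So $M=C$ is an ideal of $S$, and $M=MS=J$.
\end{proof}

Condition (ii) below is the counterpart of Olberding's characterization of stability \cite[Theorem 2.3]{O1}. For earlier results on one-dimensional domains and on pullbacks of valuation domains, see \cite{Z} and \cite[Theorem 5.1]{KM1}.

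\begin{theorem}\label{local}
The following conditions are equivalent for a local domain $(R,M)$:
\begin{itemize}
\item[(i)] $R$ is Clifford regular;
\item[(ii)] $R$ is finitely stable, $R_P$ is a valuation domain for every prime $P\neq M$, and $M$ is stable or is an ideal of $R'$;
\item[(iii)] $R$ is finitely stable and every element of $R'/R$ is annihilated by a power of $M$;
\item[(iv)] $R'$ is a semilocal Pr\"ufer domain, and every submodule of $K$ is either an $R'$-module or of the form $aB$, with $a\in K$ and $B$ a ring between $R$ and $R'$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\ra$ (ii) We know that $R$ is finitely stable. Suppose that $P\neq M$ and that $R_P$ is not a valuation domain. Then there is $u\in S\sm R_P$. By Lemma \ref{fs}(4), $I:=R_P+Ru$ is an ideal of $R$. By \eqref{quad}, $I^2=R_P+R_Pu$ is an $R_P$-module, hence so is $I=I^2(I:I^2)$. Take $s\in M\sm P$ and write $u/s=b+ru$ with $b\in R_P$ and $r\in R$. Then $(1-rs)u=sb\in R_P$, and $1-rs$ is a unit. This contradicts the choice of $u$.

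It remains to consider $M$. By Lemma \ref{fs}(2), $J^2\sub MS\sub J$. If $J$ is principal, $S/J^2$ has finite length, so $MS$ is finitely generated and $M$ is stable by Lemma \ref{fs}(1). In view of Lemma \ref{tri}, it now suffices to show that $J=J^2$ implies $J=M$.

Assume that $J=J^2$ and let $u\in J$. Put $I:=M+Ru$, $E:=(I:I)$ and $X:=(I:I^2)$. Then $IS=I^2S=J$, so $E$ and $X$ are contained in $(J:J)$. This ring is $S$, because $J$ localizes to the maximal ideal of each of the valuation domains $S_N$, $N$ maximal in $S$. Hence $T:=IX\sub J\cap E$. By regularity and Lemma \ref{fs}(2),
\[
I=IT=IT^2\sub IME=MI .
\]
Thus $u\in M+Mu$, which gives $u\in M$.

(ii) $\ra$ (iii) If $MS=M$, then $M$ annihilates $S/R$. Otherwise $M$ is invertible in the semilocal ring $(M:M)$, so $M^2=aM$ for some $a\in M$. Let $u\in S$. Since $u\in R_P$ for all $P\neq M$, the ideal $(R:_Ru)$ lies in no prime other than $M$. So it contains some $a^n$, and therefore contains $M^{n+1}=a^nM$.

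(iii) $\ra$ (iv) The first assertion follows from Theorem \ref{RO}. Let $A$ be a submodule. By Lemma \ref{fs}(1), we may assume that $AS$ is not finitely generated over $S$. As $S$ is semilocal, there is a maximal ideal $N$ of $S$ such that $AS_N$ is not principal over the valuation domain $S_N$. Then $NAS_N=AS_N$, and so $NAS=AS$. We show that $A$ is an $S$-module.

Suppose first that $S$ is local. Let $x\in A$ and $u\in S$, and choose $n$ with $M^nu\sub R$. Since $N^2\sub MS$, we have $AS=M^nAS$. Hence $x\in FS$ for some finitely generated $F\sub M^nA$. By Lemma \ref{fs}(1), $x=cv$ with $c\in M^nA$ and $v\in S$. The three elements $c$, $cu$, $cv$ lie in $A$. By \eqref{quad},
\[
xu=c\,uv\in Rc+Rcu+Rcv\sub A .
\]

Suppose now that $S$ has a second maximal ideal $N_1$, and take $e\in N_1\sm N$. By Lemma \ref{fs}(3), $S=R+Re$ and $MS=J$. So $J^n=M^nS\sub R$ for some $n\geq1$. Then
\[
e^nA\sub N_1^nAS=N_1^nN^nAS=J^nA\sub A .
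\]
Lemma \ref{fs}(3) also gives $S=R+Re^n$, whence $SA=A$.

(iv) $\ra$ (i) If $I=aB$, then $I=a^{-1}I^2$. Every other ideal of $R$ is an ideal of the semilocal Pr\"ufer domain $S$, and so it is regular.
\end{proof}

\begin{remark}
Finite stability alone is not enough, even in dimension one. Let $V\sub W$ be the Hahn series valuation rings in a variable $\tau$, with value group $\QQ$ and coefficients in $\mathbb R$ and $\mathbb C$ respectively. Put $R:=V+\tau W$. Then $R'=W=R+Ri$, so $R$ is finitely stable by Theorem \ref{RO}. However $\tau^{1/2}$ lies in every power of $M$ and $\tau^{1/2}i\notin R$. Thus $R$ is not Clifford regular.
\end{remark}

\section{The spectral case}

Recall that $R$ has the \emph{$\ast$-local $\ast$-invertibility property} if an ideal $I$ is $\ast$-invertible as soon as $I^\ast R_M$ is principal for all $M\in\astmax(R)$. Clifford $\ast$-regular domains have this property \cite[Lemma 4.4]{HK}. In a domain with this property, every family of pairwise $\ast$-comaximal proper $\ast$-invertible $\ast$-ideals with nonzero intersection is finite \cite[Proposition 2.1]{FPT}. The next lemma lets us apply this result to finitely generated ideals.

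\begin{lemma}\label{reduction}
Let $\ast=\tilde\ast$, and assume that $R_M$ is Clifford regular for all $M\in\astmax(R)$. Then every finitely generated integral ideal $F$ contains an ideal $H$ such that $F^2\sub H^\ast$ and $HR_M$ is principal for all $M\in\astmax(R)$.
\end{lemma}

\begin{proof}
For each $M\in\astmax(R)$, Lemma \ref{fs}(1) gives $a\in F$ with $F^2R_M=aFR_M$. So $sF^2\sub aF$ for some $s\in R\sm M$. As $\ast$ is of finite type, there are nonzero $a_1,\dots,a_n\in F$ and $s_1,\dots,s_n\in R$ with
\[
s_iF^2\sub a_iF\quad(1\leq i\leq n),\qquad (s_1,\dots,s_n)^\ast=R .
\]
The module $E:=\sum_is_ia_i^{-1}F$ is finitely generated and contained in $(F:F)\sub R'$. Put $C:=(R:_RE)$. By Theorem \ref{local}(iii), $CR_M$ contains a power of $M$ for every $M\in\astmax(R)$.

It follows that, for each $i$, the ideal $s_iR+\bigcup_m(C:_Rs_i^m)$ lies in no $\ast$-maximal ideal. Using finite type again, we find $m\geq1$ such that $D_i:=(C:_Rs_i^m)$ is $\ast$-comaximal with $s_iR$ for every $i$. If $s_i\in M$, then $D_iR_M=R_M$ and $s_i^m\in CR_M$. If $s_i\notin M$, then $D_iR_M=CR_M$. Define
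\[
H:=\sum_{i=1}^nD_1\cdots D_{i-1}\,s_i^ma_i\sub F,
\]
the empty product being $R$.

Given $M$, let $i$ be the least index with $s_i\notin M$. The $i$-th summand localizes to $a_iR_M$. The earlier summands lie in $CFR_M$ because of the factor $s_j^m$, and the later ones because of the factor $D_i$. Moreover $CFR_M\sub a_iR_M$, since $Cs_ia_i^{-1}F\sub R$. Hence $HR_M=a_iR_M\supseteq F^2R_M$ for every $M$, and $F^2\sub H^\ast$.
\end{proof}

We can now prove the main theorem. The equivalence of (i), (ii) and (iii) was obtained in \cite[Theorem 5.6]{GP1} for domains in which each $\ast$-prime lies in a single $\ast$-maximal ideal.

\begin{theorem}\label{main}
Let $\ast=\tilde\ast$ be a star operation on $R$, spectral and of finite type. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ is Clifford $\ast$-regular;
\item[(ii)] $R$ has $\ast$-finite character and $R_M$ is Clifford regular for all $M\in\astmax(R)$;
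\item[(iii)] $R$ has the $\ast$-local $\ast$-invertibility property and $R_M$ is Clifford regular for all $M\in\astmax(R)$;
\item[(iv)] $R$ is finitely $\ast$-stable of $\ast$-finite character, $R_P$ is a valuation domain for every $\ast$-prime $P$ that is not $\ast$-maximal, and, for every $M\in\astmax(R)$, the ideal $MR_M$ is stable or is an ideal of $(R_M)'$;
\item[(v)] $R$ is finitely $\ast$-stable of $\ast$-finite character, and every element of $R'/R$ is annihilated by a product of $\ast$-maximal ideals.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\lra$ (ii) is Theorem \ref{LG}(a), since $\dot\ast$ is the identity on each $R_M$. These conditions imply (iii) by \cite[Lemma 4.4]{HK}.

(iii) $\ra$ (ii) Suppose that $x\neq0$ lies in infinitely many $\ast$-maximal ideals. Choose $F_n\sub M_n$ among them as in Lemma \ref{separate}; we may enlarge $F_n$ so that $x\in F_n$. Let $H_n\sub F_n$ be given by Lemma \ref{reduction}. By hypothesis the proper $\ast$-ideals $H_n^\ast$ are $\ast$-invertible. Since $F_n^2\sub H_n^\ast$, they are pairwise $\ast$-comaximal and contain $x^2$. This contradicts \cite[Proposition 2.1]{FPT}.

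(ii) $\lra$ (iv) For $F$ finitely generated, $(F^\ast:F^2)R_M=(FR_M:F^2)$. Hence $R$ is finitely $\ast$-stable if and only if all the $R_M$ are finitely stable. Also, a nonzero prime is a $\ast$-prime if and only if it lies in a $\ast$-maximal ideal. Now apply Theorem \ref{local}(ii).

(ii) $\lra$ (v) Recall that $(R_M)'=R'R_M$, and let $u\in R'$. If a product of $\ast$-maximal ideals multiplies $u$ into $R$, then for each $M$ some power of $M$ multiplies $u$ into $R_M$. Conversely, assume the latter and the $\ast$-finite character. Then $u\notin R_M$ for only finitely many $M$, say $M_1,\dots,M_r$. For large $n$ we get $(M_1\cdots M_r)^nu\sub\bigcap_MR_M=R$. Now apply Theorem \ref{local}(iii).
\end{proof}

The case $\ast=d$ reads as follows.

\begin{cor}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ is Clifford regular;
\item[(ii)] $R$ is locally Clifford regular and has finite character;
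\item[(iii)] $R$ is finitely stable, has finite character, and every element of $R'/R$ is annihilated by a product of maximal ideals.
\end{itemize}
\end{cor}

\section{Overrings}

Overrings of stable domains are stable \cite[Theorem 5.1]{O2}. For Clifford regularity, partial results were obtained by Kabbaj and Mimouni \cite{KM1}, by Sega \cite{Se}, and, for the integral closure, by Bazzoni \cite[Corollary 4.8]{B4}. The star versions in \cite[Corollary 2.6 and Proposition 5.3]{GP1} cover flat overrings, compatible overrings that are fractional or Noetherian, and the $\ast$-integral closure. Condition (iv) of Theorem \ref{local} concerns all submodules of $K$, and this allows us to treat the general case.

\begin{theorem}\label{over}
Let $\ast=\tilde\ast$ and let $R$ be Clifford $\ast$-regular. Then every overring $D$ with $D=D^\ast$ is Clifford $\dot\ast$-regular. In particular:
\begin{enumerate}
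\item every overring of a Clifford regular domain is Clifford regular;
\item every $t$-linked overring of a Clifford $w$-regular domain is Clifford $w$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that an overring $D$ of a local Clifford regular domain $R_0$ is Clifford regular. Let $I$ be an ideal of $D$. By Theorem \ref{local}(iv), either $I=aB$ for some ring $B$, or $I$ is an ideal of the semilocal Pr\"ufer domain $DR_0'$. In both cases $I$ is regular.

In the general case we may assume that $D\neq K$. Let $Q$ be a $\dot\ast$-maximal ideal of $D$. Since $1\notin Q=\bigcap_MQR_M$, there is $M\in\astmax(R)$ with $Q\cap R\sub M$. Then $D_Q$ is an overring of $R_M$, so it is Clifford regular by the first paragraph. A fortiori it is Clifford $\dot\ast$-regular.

Moreover $QR_M$ is a maximal ideal of $DR_M$. Indeed, a maximal ideal of $DR_M$ containing it is an $R_M$-module, hence $\ast$-closed. Its contraction to $D$ is therefore a proper $\dot\ast$-ideal containing $Q$, and so equals $Q$. Since $DR_M$ has at most two maximal ideals, each $M$ arises from at most two ideals $Q$.

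Now let $0\neq x\in D$ and choose $0\neq r\in xD\cap R$. If $x\in Q$, the corresponding $M$ contains $r$. As $R$ has $\ast$-finite character, $D$ has $\dot\ast$-finite character. By the implication (ii) $\ra$ (i) of Theorem \ref{LG}, $D$ is Clifford $\dot\ast$-regular.

Statement (1) is the case $\ast=d$. For (2), a $t$-linked overring $D$ satisfies $D^w=D$ and $\dot w\leq w_D$, where $w_D$ is the $w$-operation of $D$ \cite[Proposition 2.1 and Corollary 2.2]{GP1}. Hence $\dot w$-regularity implies $w_D$-regularity.
\end{proof}

\end{document}
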